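\documentclass{amsart}
\usepackage{amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hone}{\mathrm{H}_1}
\newcommand{\Nor}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tGa}{\tilde{\Gamma}}

\begin{document}

\title[Lifting a prescribed group along metabelian covers]{Lifting a prescribed group of automorphisms along metabelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
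This paper concerns regular covers of a finite graph along which a given group of automorphisms lifts and nothing else does. For the Petersen graph, for example, one may ask for a cover, of degree a power of a given prime $p$, which retains the symmetries in $A_5$ and loses the others. Poto\v{c}nik and Spiga constructed such covers under a mild homological hypothesis, by means of a theorem of Bryant and Kov\'acs on Lie representations.

We give a one-page proof of their theorem that uses only triangular $2\times2$ matrices. It works for every prime, and it shows that the group of covering transformations can be taken to be metabelian. We also point out a degenerate case, of Betti number one, that has to be excluded from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Djokovi\'c~\cite{Dj}, graphs with much symmetry have been built by lifting the automorphisms of a small graph to its covers; see~\cite{MMP,MNS} for the general theory. When the goal is a graph with one exact type of symmetry, unwanted automorphisms must be kept out as well. Given a finite connected graph $\Gamma$ and $G\le\Aut(\Gamma)$, one therefore looks for a finite regular covering projection $\wp\colon\tGa\to\Gamma$ such that
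\begin{itemize}
\item[(1)] an automorphism of $\Gamma$ lifts along $\wp$ if and only if it lies in $G$;
\item[(2)] $\tGa$ has no automorphisms other than lifts.
\end{itemize}

The main theorem of Poto\v{c}nik and Spiga~\cite[Theorem~5]{PS} asserts that, if $\Aut(\Gamma)$ acts faithfully on $\Hone(\Gamma;\ZZ)$, then for each prime $p$ property~(1) can be achieved with a $p$-group of covering transformations. (We follow the statements and numbering of the arXiv version of~\cite{PS}.) The result has since been applied to half-arc-transitive graphs by Spiga and Xia~\cite{SX} and to maniplexes by Lek\v{s}e~\cite{Lek}. The only earlier proof known to us is the original one. It rests on the theorem of Bryant and Kov\'acs~\cite{BK}, proved by way of free Lie algebras, that some factor of the lower $p$-central series of a free group of rank $m\ge2$ contains a regular module for $\GL_m(p)$.

Our purpose is to prove the theorem directly, without Lie algebras, central series or regular modules. We map the fundamental group of $\Gamma$ to the affine group of the rational line, and find an element that survives under this map while its images under all non-identity automorphisms of $\Gamma$ are killed. Reduction modulo a power of $p$ then gives the cover. The argument is the proof of Theorem~\ref{the:free}, and Theorem~\ref{the:main} translates the outcome into the language of graphs.

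The covering group we obtain is metabelian, and in general it cannot be abelian (Remark~\ref{rem:abelian}). Two points about the original statement also deserve mention. First, the proof in~\cite{PS} needs faithfulness on homology modulo $p$, which does not follow from the hypothesis when $p=2$; the journal version, as quoted in~\cite{Lek}, takes $p$ odd. Our proof includes $p=2$. Second, the statement is false when $\Gamma$ has Betti number $1$, $|\Aut(\Gamma)|=2$ and $G=1$, as happens for a triangle with a pendant edge. Theorem~\ref{the:main} shows that this is the only exception. In Section~\ref{sec:cor} we recover the result of~\cite{PS} on obtaining (1) and (2) together.

Several ingredients are borrowed. The passage to a normaliser problem in the universal cover, and the Sylow argument of Section~\ref{sec:cor}, come from~\cite{PS}. Studying metabelian quotients of free groups through triangular matrices goes back to Magnus~\cite{Mag}. The use of metacyclic groups to destroy a symmetry is familiar from chiral hypermaps, see for instance~\cite[Example~1]{BJNS}. Our minimality argument is modelled on the usual proof of Dedekind's lemma on the independence of characters~\cite{Art}. The related problem of moving some normal subgroup of a free group by a single outer automorphism was treated by Lubotzky~\cite{Lub}.

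\section{Background material and notation}\label{sec:back}

\subsection{Graph, covering projection and lift}
As in~\cite{PS}, graphs may have loops and parallel edges but no semiedges. Thus each edge consists of two mutually inverse \emph{darts}, each dart has a vertex as its \emph{tail}, and automorphisms act on both vertices and darts. We write $\Gamma(v)$ for the set of darts with tail $v$; its size is the \emph{valency} of $v$. All graphs, including covering graphs, are connected. If $\Gamma$ is finite, with vertex set $V$ and edge set $E$, then its \emph{integral cycle space} $\Hone(\Gamma;\ZZ)$ is free abelian of rank $m_\Gamma=|E|-|V|+1$, the \emph{Betti number} of $\Gamma$.

A \emph{covering projection} $\wp\colon\tGa\to\Gamma$ is a surjective graph morphism that is bijective on each set $\tGa(\tilde v)$. If $g\in\Aut(\Gamma)$ and $\tilde g\in\Aut(\tGa)$ satisfy $\wp(x^{\tilde g})=\wp(x)^g$ for all vertices and darts $x$, then $\tilde g$ is a \emph{lift} of $g$, and $\tilde g$ is said to \emph{project}. The automorphisms of $\Gamma$ having a lift form the \emph{maximal group that lifts along $\wp$}. The lifts of the identity form the group $\CT(\wp)$ of \emph{covering transformations}, and $\wp$ is \emph{regular} if $\CT(\wp)$ is transitive on each fibre.

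\subsection{The universal covering}\label{sub:univ}
Let $\Gamma$ be finite, let $\mu\colon\Tree\to\Gamma$ be its universal covering projection, and put $\cN=\CT(\mu)$. We need only the following textbook facts, see~\cite[Sections~1.3, 1.A and 2.A]{Hat}.

Every automorphism of a graph lifts to its universal cover. Hence, if $\cH\le\Aut(\Tree)$ is the group of all lifts along $\mu$, we may identify $\cH/\cN$ with $\Aut(\Gamma)$. The group $\cN$ is isomorphic to the fundamental group of $\Gamma$, and so is free of rank $m_\Gamma$. Sending $x\in\cN$ to the homology class of the projection of the path from a vertex $t$ to $t^x$ gives an isomorphism $\cN/[\cN,\cN]\to\Hone(\Gamma;\ZZ)$, which does not depend on $t$. It carries the conjugation action of $\cH/\cN$ to the natural action of $\Aut(\Gamma)$. Finally, the regular covering projections onto $\Gamma$ are, up to equivalence, the natural maps $\wp_\cP\colon\Tree/\cP\to\Gamma$ with $\cP\unlhd\cN$, and $\CT(\wp_\cP)\cong\cN/\cP$.

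The next lemma is the standard lifting criterion; $\Nor{\cH}{\cP}$ denotes the normaliser of $\cP$ in $\cH$.

\begin{lemma}\label{lem:lift}
For $\cP\unlhd\cN$, the maximal group that lifts along $\wp_\cP$ is $\Nor{\cH}{\cP}/\cN$.
\end{lemma}

\begin{proof}
An element $h\in\Nor{\cH}{\cP}$ permutes the $\cP$-orbits, and so induces an automorphism of $\Tree/\cP$ which is a lift of $h\cN$. Conversely, suppose that $g\in\Aut(\Gamma)$ lifts to $\Tree/\cP$. This lift lifts further, along the universal covering projection $\Tree\to\Tree/\cP$, to some $h\in\Aut(\Tree)$. Like every lift, $h$ normalises the group of covering transformations, which here is $\cP$. Since $h$ is also a lift of $g$ along $\mu$, we have $h\in\cH$ and $g=h\cN$.
\end{proof}

\section{Results and proofs}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$, and we denote the commutator subgroup of $\cN$ by $\cN'$. A group is \emph{metabelian} if its commutator subgroup is abelian.

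\begin{theorem}\label{the:free}
Let $p$ be a prime and let $\cN\le\cG\le\cH$ be groups, where $\cN$ is free of finite rank $m\ge2$ and is normal of finite index in $\cH$. If $\cH/\cN$ acts faithfully on $\cN/\cN'$, then $\cN$ has a normal subgroup $\cP$ such that $\Nor{\cH}{\cP}=\cG$ and $\cN/\cP$ is a finite metabelian $p$-group.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_m$ be a free basis of $\cN$. Choose pairwise coprime integers $q_1,\dots,q_m>1$, all congruent to $1$ modulo $p$; for instance, $q_1=1+p$ and $q_{i+1}=1+pq_1\cdots q_i$. Define a homomorphism $\rho\colon\cN\to\GL_2(\QQ)$ by
\[
\rho(x_i)=\begin{pmatrix}1&1\\0&q_i\end{pmatrix},
\qquad\text{and write}\qquad
\rho(x)=\begin{pmatrix}1&\delta(x)\\0&\chi(x)\end{pmatrix}
\quad(x\in\cN).
\]
Then $\chi\colon\cN\to\QQ^\times$ is a homomorphism, and $\ker\chi=\cN'$ by unique factorisation. Multiplying matrices gives $\delta([x_1,x_2])=q_2-q_1\ne0$ and
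\begin{equation}\label{eq:delta}
\delta(uv)=\delta(u)+\delta(v),\qquad \delta(u^x)=\chi(x)\delta(u)
\qquad(u,v\in\cN',\ x\in\cN).\tag{$*$}
\end{equation}

\smallskip
\noindent\textsc{Claim.} \emph{Some $w\in\cN'$ has $\delta(w)\ne0$ and $\delta(w^h)=0$ for all $h\in\cH\setminus\cN$.}
\smallskip

For $u\in\cN'$, let $S(u)=\{h\cN\in\cH/\cN\mid\delta(u^h)\ne0\}$. This finite set is well defined by~\eqref{eq:delta}. Among the elements $w\in\cN'$ with $\delta(w)\ne0$, choose one with $|S(w)|$ least, and suppose that $h\cN\in S(w)$ for some $h\notin\cN$. As $h$ acts non-trivially on $\cN/\cN'=\cN/\ker\chi$, there is $x\in\cN$ with $\chi(x^h)\ne\chi(x)$. Write $\chi(x^h)=r/s$ with $r,s\in\ZZ$, and put $v=x^{-1}w^sxw^{-r}\in\cN'$. By~\eqref{eq:delta},
\[
\delta(v^k)=\bigl(s\chi(x^k)-r\bigr)\,\delta(w^k)\qquad\text{for every }k\in\cH.
\]
The first factor is non-zero for $k=1$ and zero for $k=h$. Hence $\delta(v)\ne0$ and $S(v)\subseteq S(w)\setminus\{h\cN\}$, contrary to the choice of $w$. This proves the claim.

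\smallskip
The entries of the matrices in $\rho(\cN)$ have denominators prime to $p$, so $\rho$ can be reduced modulo $p^n$. Take $n\ge1$ such that $p^n$ does not divide the numerator of $\delta(w)$, and let $\cK$ be the kernel of the reduction. Then $\cN/\cK$ embeds in
\[
\left\{\begin{pmatrix}1&b\\0&a\end{pmatrix}\;\middle|\; a,b\in\ZZ/p^n\ZZ,\ a\equiv1\ (\mathrm{mod}\ p)\right\},
\]
a metabelian group of order $p^{2n-1}$. By the claim, $w\notin\cK$, whereas $w^h\in\cK$ for all $h\in\cH\setminus\cN$. Define
\[
\cP=\bigcap_{g\in\cG}\cK^g .
\]
There are at most $|\cG:\cN|$ distinct subgroups $\cK^g$, each normal in $\cN$ with quotient isomorphic to $\cN/\cK$. So $\cN/\cP$ is a finite metabelian $p$-group, and clearly $\cG$ normalises $\cP$. Now let $h\in\cH\setminus\cG$. For every $g\in\cG$ we have $hg^{-1}\notin\cN$, whence $w^{hg^{-1}}\in\cK$, that is, $w^h\in\cK^g$. Thus $w^h\in\cP$ but $w\notin\cP$, and $h$ does not normalise $\cP$.
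\end{proof}

\begin{theorem}\label{the:main}
Let $p$ be a prime, let $\Gamma$ be a finite connected graph with $\Aut(\Gamma)$ faithful on $\Hone(\Gamma;\ZZ)$, and let $G\le\Aut(\Gamma)$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] There is a regular covering projection $\wp\colon\tGa\to\Gamma$ such that $\tGa$ is finite, $\CT(\wp)$ is a metabelian $p$-group, and $G$ is the maximal group that lifts along~$\wp$.
\item[(b)] $m_\Gamma=1$, $|\Aut(\Gamma)|=2$ and $G=1$. In this case $\Aut(\Gamma)$ lifts along every regular covering projection onto $\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cN$ and $\cH$ be as in Subsection~\ref{sub:univ}, and write $G=\cG/\cN$. If $m_\Gamma\ge2$, then Theorem~\ref{the:free} provides a subgroup $\cP$, and $\wp_\cP$ satisfies~(a) by Lemma~\ref{lem:lift}.

Suppose that $m_\Gamma\le1$. If $G=\Aut(\Gamma)$, then the identity projection satisfies~(a). Otherwise faithfulness forces $m_\Gamma=1$, $|\Aut(\Gamma)|=2$ and $G=1$. Now $\cN$ is cyclic, so all its subgroups are normal in $\cH$. By Lemma~\ref{lem:lift}, $\Aut(\Gamma)$ lifts along every $\wp_\cP$. Hence (b) holds and (a) fails.
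\end{proof}

Case (b) does occur: a triangle with one pendant edge has a single non-identity automorphism, and it acts as $-1$ on the integral cycle space.

The proof of the main theorem is now complete. For the application in the next section we check its hypothesis for graphs of minimum valency at least $3$. This is known, in greater generality (see~\cite{EKMN} and~\cite{Lek}), but a standard trace computation gives it quickly.

\begin{lemma}\label{lem:faithful}
If every vertex of a finite connected graph $\Gamma$ has valency at least $3$, then $m_\Gamma\ge2$ and $\Aut(\Gamma)$ is faithful on $\Hone(\Gamma;\ZZ)$.
\end{lemma}

\begin{proof}
The first assertion follows from $2|E|\ge3|V|$. Let $g\in\Aut(\Gamma)$ act trivially on $\Hone(\Gamma;\ZZ)$, and let $g$ move $a$ vertices and $d$ darts. Taking traces in the exact sequence $0\to\Hone(\Gamma;\ZZ)\to C_1\to C_0\to\ZZ\to0$, where $C_0$ and $C_1$ are the chain groups, we get
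\[
\tr(1-g\mid C_1)=\tr(1-g\mid C_0)=a .
\]
An edge contributes $1$ or $2$ to the left-hand side if its darts are moved, and $0$ otherwise. Hence $d\le2a$. Every dart whose tail is moved is itself moved, so $d\ge3a$. Therefore $a=d=0$ and $g=1$.
\end{proof}

\begin{remark}\label{rem:abelian}
In Theorem~\ref{the:main}, ``metabelian'' cannot be replaced by ``abelian''. Let $\Gamma$ consist of two vertices joined by three edges, so that Lemma~\ref{lem:faithful} applies. The automorphism reversing each edge acts as $-1$ on $\Hone(\Gamma;\ZZ)$. It thus preserves every subgroup of $\cN/\cN'$ and lifts along every regular cover with abelian covering group. The same automorphism shows that a faithful action on $\Hone(\Gamma;\ZZ)$ need not remain faithful modulo $2$.
\end{remark}

\begin{remark}\label{rem:simple}
When $m_\Gamma\ge2$, every sufficiently large $n$ may be used in the proof of Theorem~\ref{the:free}, and for large $n$ the graph $\tGa$ is simple. Indeed, a loop or a pair of parallel edges in $\tGa$ projects to a reduced closed walk of length at most $2$ in $\Gamma$. Such a walk has non-zero homology class, so $\chi$ takes a value other than $1$ on it. Since the walk has a closed lift and $\cP\le\cK$, this value is congruent to $1$ modulo $p^n$. There are only finitely many such walks, so this is impossible for large $n$.
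\end{remark}

\section{A corollary}\label{sec:cor}

For $X\le\Aut(\Delta)$ and a vertex $v$ of a graph $\Delta$, let $X_v^{\Delta(v)}$ be the permutation group that the stabiliser $X_v$ induces on $\Delta(v)$. Following~\cite{PSV}, a finite transitive group $L\le\Sym(\Omega)$ is \emph{graph-restrictive} if $|X_v|$ is bounded over all finite connected simple graphs $\Delta$ and all arc-transitive $X\le\Aut(\Delta)$ with $X_v^{\Delta(v)}$ permutation isomorphic to $L$. Following~\cite{PS}, $L$ is \emph{strongly graph-restrictive} if all its overgroups in $\Sym(\Omega)$, including $L$, are graph-restrictive. Examples include the $2$-transitive groups and the transitive groups of prime degree, see~\cite[Section~4]{PS}.

The next result is~\cite[Theorem~8]{PS}, with added information on the covering group. Its derivation from Theorem~\ref{the:main} is that of Poto\v{c}nik and Spiga.

\begin{theorem}\label{the:cor}
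Let $\Gamma$ be a finite connected graph of valency at least $3$, and let $G\le\Aut(\Gamma)$ be arc-transitive with $G_v^{\Gamma(v)}$ strongly graph-restrictive. For every sufficiently large prime $p$, there is a regular covering projection $\wp\colon\tGa\to\Gamma$ such that $\CT(\wp)$ is a finite metabelian $p$-group and $\Aut(\tGa)$ is the lift of $G$.
\end{theorem}

\begin{proof}
Let $c$ be a common bound on the orders of the vertex-stabilisers for the finitely many overgroups of $G_v^{\Gamma(v)}$, and let $p>c|V|$. By Lemma~\ref{lem:faithful} and Remark~\ref{rem:simple}, there is a projection $\wp$ as in Theorem~\ref{the:main}(a) with $\tGa$ simple. Put $N=\CT(\wp)$ and $A=\Aut(\tGa)$. The lift of $G$ is arc-transitive, has the same local action as $G$, and is contained in $A$. Hence $|A_{\tilde v}|\le c$ for each vertex $\tilde v$ of $\tGa$. Since $\tGa$ has $|N||V|$ vertices,
\[
|A:N|=|V|\,|A_{\tilde v}|<p .
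\]
So $N$ is a Sylow $p$-subgroup of $A$ with fewer than $p$ conjugates, and $N\unlhd A$ by Sylow's theorem. Thus every element of $A$ permutes the fibres of $\wp$ and projects. Its projection lies in the maximal group that lifts, which is $G$.
\end{proof}

Poto\v{c}nik and Spiga conjecture that faithfulness on $\Hone(\Gamma;\ZZ)$ alone suffices for (1) and (2) to be achieved together~\cite[Conjecture~10]{PS}. Case~(b) of Theorem~\ref{the:main} must be excluded from that conjecture too; beyond this, we do not address it.

\end{document}
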